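\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ul}{\underline u}

\begin{document}

\title{The Neumann problem for prescribed $k$-curvature equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global curvature estimates for graphs of prescribed $k$-curvature with a Neumann condition on a uniformly convex domain in $\R^n$, for all $2\le k\le n-1$ and without smallness assumptions. As a consequence, an admissible graph of constant $k$-curvature with $u_\nu=\varphi$ exists if and only if some admissible function has normal derivative at most $\varphi$. In particular, it exists for every positive $\varphi$.
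\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be a bounded domain with outer unit normal $\nu$. The principal curvatures $\kappa[u]$ of the graph of a function $u$ are the eigenvalues of $D(Du/W)$, where $W=\sqrt{1+|Du|^2}$. We study the problem
\begin{equation}\label{P}
\sigma_k^{1/k}(\kappa[u])=\psi(x,u)\ \text{ in }\Omega,\qquad u_\nu=\varphi(x)\ \text{ on }\partial\Omega,
\end{equation}
where $\sigma_k$ is the $k$-th elementary symmetric function and $\psi>0$. A function $u\in C^2(\overline\Omega)$ is \emph{admissible} if at every point of $\overline\Omega$
\[
\kappa[u]\in\Gamma_k=\{\kappa\in\R^n:\ \sigma_1(\kappa)>0,\dots,\sigma_k(\kappa)>0\}.
\]
The cases $k=1,2,n$ prescribe the mean, scalar and Gauss curvature.

The Dirichlet problem for this equation goes back to Caffarelli--Nirenberg--Spruck \cite{CNS} and Ivochkina \cite{I}.

The Neumann problem is well understood for Hessian equations, in which $\kappa[u]$ is replaced by the eigenvalues of $D^2u$. Lions--Trudinger--Urbas \cite{LTU} treated the Monge--Amp\`ere equation. The $k$-Hessian equation was solved by Trudinger \cite{T} in balls, and by Ma--Qiu \cite{MQ} and Qiu--Xia \cite{QX} in uniformly convex domains. Chen--Zhang \cite{CZ} and Chen--Chen--Xiang \cite{CCX} extended this to quotient and mixed Hessian equations. See also Jiang--Trudinger \cite{JT} for augmented Hessians and Lyu \cite{Ly} for data of low regularity.

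Much less is known for curvature equations. For $k=1$, Ma--Xu \cite{MX} proved the gradient estimate, and Ma--Wang--Wei \cite{MWW} constructed constant mean curvature graphs with given Neumann data. The case $k=n$ is of Monge--Amp\`ere type and belongs to the theory of \cite{LTU}. Urbas \cite{U} treated curvature equations in dimension two. For intermediate $k$, Deng--Ma \cite{DM} obtained gradient estimates under a contact angle condition, but to our knowledge no curvature estimate for \eqref{P} is available, even for the scalar curvature equation in dimension three. We treat all intermediate $k$.

\begin{theorem}\label{main}
Let $\Omega\subset\R^n$ be a smooth bounded uniformly convex domain, $2\le k\le n-1$, and $\varphi\in C^\infty(\partial\Omega)$. There exist a constant $\lambda>0$ and an admissible $u\in C^\infty(\overline\Omega)$ with
\begin{equation}\label{const}
\sigma_k(\kappa[u])=\lambda\ \text{ in }\Omega,\qquad u_\nu=\varphi\ \text{ on }\partial\Omega
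\end{equation}
if and only if
\begin{equation}\label{S}
\text{some admissible function $\ul$ satisfies $\ul_\nu\le\varphi$ on $\partial\Omega$.}
\end{equation}
In that case $\lambda$ is unique, and $u$ is unique up to an additive constant. Condition \eqref{S} holds whenever $\varphi>0$.
\end{theorem}

\begin{theorem}\label{grav}
Let $\Omega,k,\varphi$ be as above. Let $\psi\in C^\infty(\overline\Omega\times\R)$ satisfy
\begin{equation}\label{psi}
\psi_z>0,\qquad \lim_{z\to-\infty}\psi(x,z)=0,\qquad \lim_{z\to+\infty}\psi(x,z)=\infty,
\end{equation}
the limits being uniform in $x$. Then \eqref{P} has an admissible solution $u\in C^\infty(\overline\Omega)$ if and only if \eqref{S} holds. The solution is unique.
\end{theorem}

\begin{remark}
Condition \eqref{S} does not involve $\psi$, so $\ul$ need not be a subsolution of the equation. Our curvature bound does depend on $\ul$. We do not treat contact angle conditions, or data $\varphi$ that depend on $u$.
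\end{remark}

\begin{remark}
The proofs in \cite{LTU,MQ,CCX} use that pure second derivatives of $u$ are subsolutions of the linearized equation. This fails for \eqref{P}. The largest principal curvature behaves well in the interior, but its normal derivative on the boundary contains tangential derivatives of $u_{\nu\nu}$, which the boundary condition does not control.

We work instead with the height of one point of the graph above the tangent plane at another. This is the two-point function of Andrews \cite{A}, Andrews--Langford--McCoy \cite{ALM} and Brendle \cite{B}. We compare it with subquadratic moduli, in the spirit of Ishii--Lions \cite{IL}. The boundary condition forces us to measure chords in a non-Euclidean norm, and Lemma \ref{shear} compensates for the resulting loss of rotation invariance. This gives a one-sided $C^{1,\alpha}$ estimate, which a second comparison improves to a curvature bound. We also use the boundary correction of \cite{LTU}, a gradient weight modelled on \cite{CNS}, and a weight built from $\ul-u$ as in Guan \cite{G}. For an interior comparison estimate for $k$-curvature graphs, see Zhou \cite{Z}.
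\end{remark}

Section 2 contains the algebraic lemmas and the two-point calculation. The a priori estimates are proved in Section 3, and the existence theorems in Section 4.

\section{Preliminaries}

\subsection{Basic properties}
Put $f=\sigma_k^{1/k}$, $f_i=\partial f/\partial\kappa_i$, and
\[
\cT=\sum f_i,\qquad q=\sum f_i\kappa_i^2,\qquad F(v)=\sum f_iv_i^2 .
\]
For symmetric matrices, $f$ and $\Gamma_k$ refer to the eigenvalues. The following facts are standard; see \cite{LinT,W}.

\begin{proposition}\label{basic}
Let $\kappa\in\Gamma_k$ with $\kappa_1\ge\dots\ge\kappa_n$. Then $0<f_1\le\dots\le f_n$ and, with constants depending only on $n,k$,
\[
\sum f_i\kappa_i=f,\quad \cT\ge c,\quad f_k\ge c\cT,\quad f_1\kappa_1\ge cf,\quad |\kappa|\le C\kappa_1 .
\]
Every matrix $A\in\Gamma_k$ satisfies $\sum f_iA_{ii}\ge f(A)$, and its restriction to any hyperplane lies in $\Gamma_{k-1}$.
\end{proposition}

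In particular,
\begin{equation}\label{fq}
f\le C\sqrt{f_1q}\le C\sqrt{q\cT},\qquad q\ge cf|\kappa|\ge cf^2 .
\end{equation}

Fix a smooth function $d$ with $d=0$ and $Dd=-\nu$ on $\partial\Omega$, and $D^2d\le-cI$ on $\overline\Omega$. Extend $\nu$ as $-Dd$, and extend $\varphi$ smoothly. By Taylor's formula,
\begin{equation}\label{convex}
(y-x)\cdot\nu(y)\ge d(x)+c|y-x|^2\qquad(x\in\overline\Omega,\ y\in\partial\Omega).
\end{equation}

From now on $u$ is a smooth admissible solution of \eqref{P}. Its graph $\Sigma$ has position vector $X$, normal $N=(-Du,1)/W$ and second fundamental form $h$. At a given point, $e_1,\dots,e_n$ is an orthonormal principal frame. Subscripts $i$ denote covariant derivatives of functions, or components of vectors, in this frame. We write $v'$ for the projection of $v\in\R^{n+1}$ to $\R^n$, and $v^\top$ for its projection to $T_X\Sigma$. Set
\[
Lv=\sum f_iv_{ii},\qquad \cL v=Lv-2\sum f_i(\log W)_iv_i .
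\]
The Gauss--Weingarten and Codazzi equations give $LX=\psi N$ and $LN=-qN-\nabla\psi$. Hence, for any function $v$ and any $g=g(x)$,
\begin{align}
L(v/W)&=(\cL v-qv)/W-v\ip{\nabla\psi}{E_{n+1}},\label{conj}\\
\cL(Du)&=W(\psi_x+\psi_zDu),\label{LDu}\\
\cL g&=\sum f_iD^2g(e_i',e_i')+\psi\,N'\cdot Dg-2\sum f_i(\log W)_ig_i,\label{Lg}
\end{align}
where $E_{n+1}=(0,\dots,0,1)$. Also, for $a\in\R^n$,
\begin{equation}\label{Dui}
a\cdot(Du)_i=\kappa_iW\ip{e_i}{(a,a\cdot Du)},\qquad\text{so}\qquad |(Du)_i|\ge W|\kappa_i|.
\end{equation}

Except in Lemmas \ref{alg} and \ref{shear} and in Sections 3.1 and 3.2, constants may depend on $\sup|Du|$, and on $\inf\psi$ and $|\psi|_{C^2}$ over $\overline\Omega\times[\inf u,\sup u]$. With this convention, every smooth $G(x,p)$ satisfies
\begin{equation}\label{LG}
\cL\, G(x,Du)=\sum f_iG_{pp}\big((Du)_i,(Du)_i\big)+O(\cT+\sqrt{q\cT}).
\end{equation}

\subsection{Key lemmas}
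Write $T_i=\sigma_{k-1}(\kappa|i)$ and $T_{ij}=\sigma_{k-2}(\kappa|ij)$, where the indicated entries are deleted. Both are positive in $\Gamma_k$. The first lemma is in the spirit of \cite{I,LinT}.

\begin{lemma}\label{alg}
Let $\kappa\in\Gamma_k$ and $i\ne j$. If $T_j\le4kT_i$, then $|\kappa_j|T_{ij}\le CT_i$. If $T_j>4kT_i$, then $\kappa_i>0$ and
\[
T_{ij}\le 2T_j/\kappa_i,\qquad T_j\kappa_j^2\le CT_i\kappa_i^2,\qquad |\kappa_j|\le C\kappa_i .
\]
Consequently, for all $i,j$,
\begin{equation}\label{M}
f_j\kappa_j^2\le Cf_i(\kappa_i^2+\kappa_j^2).
\end{equation}
\end{lemma}

\begin{proof}
Let $S=\sigma_{k-1}(\kappa|ij)$, so that $T_i=S+\kappa_jT_{ij}$ and $T_j=S+\kappa_iT_{ij}$. Newton's inequality gives
\[
T_iT_j=S^2-T_{ij}\,\sigma_k(\kappa|ij)+T_{ij}\,\sigma_k(\kappa)\ge S^2/k .
\]
Thus $|\kappa_j|T_{ij}\le T_i+\sqrt{kT_iT_j}$, which settles the first case. In the second case $|S|\le T_j/2$, so $T_j/2\le\kappa_iT_{ij}\le2T_j$. Division gives $|\kappa_j|/\kappa_i\le C\sqrt{T_i/T_j}$.
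\end{proof}

\begin{lemma}\label{shear}
Let $A\in\Gamma_k$ with $|A|\le C_0\Lambda$, let $\eta$ be a unit vector, and let the $f_i$ be evaluated at any point of $\Gamma_k$.

\emph{(a)} Let $a$ be a unit vector with $|a\cdot\eta|\ge1/C_0$. Suppose that $A\ge-\Lambda'I$ and $A(a,a)\le\Lambda'$, where $0<\Lambda'\le C_0\Lambda$. Then, with $c=c(n,k,C_0)>0$,
\[
\sum f_iA_{ii}-f(A)+\Lambda F(\eta)\ge\frac c{\Lambda'}F(Aa).
\]

\emph{(b)} If $A$ has an eigenvalue $\le-\alpha\Lambda$, where $\alpha>0$, then
\[
\sum f_iA_{ii}+\Lambda F(\eta)\ge c(n,k,C_0,\alpha)\,\Lambda\cT .
\]
\end{lemma}

\begin{proof}
(a) Let $y=Aa$ and $A_t=A+\Lambda\eta\otimes\eta-t\,y\otimes y$. It suffices to show that $\sigma_k(A_t)\ge\sigma_k(A)$ for $0\le t\le c/\Lambda'$. Indeed, $A_t$ then stays in $\Gamma_k$, and Proposition \ref{basic} applies to it.

Work in an eigenbasis of $A$, with eigenvalues $\kappa_j$, and put $\Theta=\sum T_i\eta_i^2$. Then
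\[
\sigma_k(A_t)-\sigma_k(A)=\Lambda\Theta-t\sum_jT_jy_j^2-t\Lambda\sum_{i<j}T_{ij}(\eta_iy_j-\eta_jy_i)^2 .
\]
We have $\sum|\kappa_j|a_j^2\le3\Lambda'$. Some index $l$ has $|a_l|,|\eta_l|\ge c$, and therefore $|\kappa_l|\le C\Lambda'$ and $T_l\le C\Theta$. By \eqref{M},
\begin{equation}\label{Ty}
T_jy_j^2\le C\Theta\Lambda'(\Lambda'+|\kappa_j|)\le C\Theta\Lambda'\Lambda .
\end{equation}
It remains to show that $T_{ij}\eta_i^2y_j^2\le C\Theta\Lambda'$ for $i\neq j$. In the first case of Lemma \ref{alg}, the left side is at most $CT_i\eta_i^2|\kappa_j|a_j^2$, which suffices. In the second case it is at most $2\eta_i^2T_jy_j^2/\kappa_i$. If $\kappa_i\le\Lambda'$, we use $T_jy_j^2\le CT_i\kappa_i^2$. If $\kappa_i>\Lambda'$, we use the first inequality in \eqref{Ty} and $|\kappa_j|\le C\kappa_i$.

(b) Let $\Lambda=1$. We claim that $A+\eta\otimes\eta\in\Gamma_k$ whenever $A\in\overline\Gamma_k$ has a negative eigenvalue. Otherwise $\sigma_k(A)=\Theta=0$, so $\sigma_{k-1}(\kappa|i)=\sigma_k(\kappa|i)=0$ for some $i$. If two consecutive elementary symmetric functions of a real vector vanish, so do all higher ones. Hence $\kappa$ has at most $k-1$ nonzero entries. Then $\sigma_j(\kappa)\ge0$ for every $j$, so all $\kappa_j\geq0$, a contradiction. By compactness, $A+\eta\otimes\eta-cI\in\Gamma_k$ under the hypotheses of (b), and Proposition \ref{basic} applies.
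\end{proof}

\begin{lemma}\label{weight}
Let $\ul$ be smooth and admissible, with $\ul_\nu\le\varphi-\varepsilon_0$ and $\varepsilon_0>0$. Add a constant to $\ul$ so that $\ul=u$ at one point. For $t$ large, $\Phi^0=e^{t(\ul-u)}$ satisfies
\[
L\Phi^0\ge c\cT-C\ \text{ in }\Omega,\qquad \Phi^0_\nu\le-c\ \text{ on }\partial\Omega .
\]
Here $t,c,C$ depend also on $\ul$ and $\varepsilon_0$.
\end{lemma}

\begin{proof}
For $x\in\overline\Omega$ and $p\in\R^n$, let $b=D\ul(x)-p$. We claim that, for large $t$, the form $D^2\ul+t\,b\otimes b$ lies in $\Gamma_k$ with respect to the metric $I+p\otimes p$. This is clear if $b=0$. Otherwise this metric agrees on $b^\perp$ with $I+D\ul\otimes D\ul$. So the restriction of $D^2\ul$ to $b^\perp$ lies in $\Gamma_{k-1}$, and the claim follows.

The condition is open in $(x,p)$ and monotone in $t$. It therefore holds uniformly, with a single $t$, for $|p|\le\sup|Du|$. Proposition \ref{basic} now gives $L(\ul-u)+tF(\nabla(\ul-u))\ge c\cT-C$. The boundary inequality is immediate.
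\end{proof}

We turn to the two-point calculation. For a smooth function $H(X,\xi)$ on an open subset of $\Sigma\times\R^{n+1}$, consider
\[
P(X,Y)=\ip{\xi}{N(X)}-H(X,\xi),\qquad \xi=Y-X .
\]
The derivatives $H_i$, $H_{\xi i}$ and $LH$ are taken at fixed $\xi$. A bar denotes evaluation at $Y$; everything else is evaluated at $X$. We call distinct interior points $X,Y\in\Sigma$ a \emph{contact pair} if $P$ has the local maximum $0$ there and
\begin{equation}\label{mu}
N-H_\xi=\mu\bar N\quad\text{with }\mu>0 .
\end{equation}
Only the sign of $\mu$ is an extra condition in \eqref{mu}. Put $\rho=|\xi|$, $m=\bar N^\top$ and $\cos\gamma=\ip N{\bar N}$. The maps
\[
R_\pm v=v-\ip v{\bar N}z_\pm,\qquad z_\pm=\frac{\bar N\pm N}{1\pm\cos\gamma},
\]
are restrictions of reflections, and are isometries from $T_X\Sigma$ to $T_Y\Sigma$. We use $R_-$ only when $\gamma\ne0$.

\begin{lemma}\label{two}
At a contact pair,
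\begin{equation}\label{first}
\mu m_i=-\ip{H_\xi}{e_i}=-\kappa_i\xi_i-H_i ,
\end{equation}
and $\mu\bar h\le H_{\xi\xi}$ on $T_Y\Sigma$. Moreover, for any $v_1,\dots,v_n\in T_Y\Sigma$,
\begin{equation}\label{second}
\begin{split}
\mu\Big(\sum f_i\bar h(v_i,v_i)-\bar\psi\Big)+\sum f_i\cK_i(v_i-e_i)&-qH-LH\\
&\le C(|H|+\rho^2+\rho|H_\xi|),
\end{split}
\end{equation}
where $\cK_i(v)=-2\ip v{\kappa_ie_i+H_{\xi i}}-H_{\xi\xi}(v,v)$.
\end{lemma}

\begin{proof}
The first two statements follow from \eqref{mu}, $\nabla_XP=0$ and $\nabla_Y^2P\le0$. Now move $X$ and $Y$ along geodesics with velocities $e_i$ and $v_i$. Then $\dot\xi=v_i-e_i$ and $\ddot\xi=\bar h(v_i,v_i)\bar N-\kappa_iN$, so
\[
0\ge\ddot P=\mu\bar h(v_i,v_i)-\mu\kappa_i\cos\gamma+\cK_i(v_i-e_i)+\ip\xi{N_{ii}}-H_{ii}.
\]
Multiply by $f_i$, sum, and use $\ip\xi{LN}=-qH-\ip\xi{\nabla\psi}$. Since $\bar\psi-\psi=\ip\xi{\nabla\psi}+O(|H|+\rho^2)$ and $|\mu-1|\le|H_\xi|$, we obtain \eqref{second}.
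\end{proof}

When the two normals are close, a subquadratic $H$ produces a large positive term.

\begin{lemma}\label{small}
At a contact pair, let $\Lambda\ge1$, $0\le b_i\le\Lambda$ and $0<\delta\le1$ satisfy
\begin{gather*}
|H|+\rho|H_\xi|+\rho^2|H_{\xi\xi}|\le C_0\Lambda\rho^2,\qquad |H_i|+\rho|H_{\xi i}|\le C_0\Lambda\rho^2(|\kappa_i|+b_i),\\
\ip{H_\xi}\xi-H_{\xi\xi}(\xi,\xi)\ge\delta\Lambda\rho^2 .
\end{gather*}
Put $\vartheta=\Lambda\rho$, and suppose that $\vartheta/\delta$ is small, depending on $n,k,C_0$. On $T_X\Sigma$ define the forms $A=\mu R_+^*\bar h$ and $J=R_+^*H_{\xi\xi}-A\ge0$. Then $|A|+|J|\le C\Lambda$, and there are vectors
\begin{equation}\label{Gi}
G_i=Ae_i-\kappa_ie_i-H_{\xi i}^\top+O(\vartheta|\kappa_i|+\vartheta^2b_i)
\end{equation}
such that the sum of nonnegative terms
\[
\cG=\Big(\sum f_iA_{ii}-f(A)\Big)+\sum f_i\sup_{t\in T_X\Sigma}\big(2\ip{G_i}t-J(t,t)\big)
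\]
satisfies
\begin{equation}\label{gain}
\cG-LH\le C\Lambda\rho^2\big(q+F(b)\big),\qquad \cG\ge c\,\delta^2q/\Lambda .
\end{equation}
The constants depend also on $C_0$.
\end{lemma}

\begin{proof}
By \eqref{mu} and \eqref{first},
\begin{equation}\label{mi}
|\mu-1|+|R_+-\mathrm{id}|\le C\vartheta,\qquad |m_i|\le C\rho(|\kappa_i|+\vartheta b_i).
\end{equation}
Since $A\in\Gamma_k$ and $A\le C\Lambda I$, we have $|A|+|J|\le C\Lambda$. For $v_i=R_+(e_i+t)$,
\[
\mu\bar h(v_i,v_i)+\cK_i(v_i-e_i)=A_{ii}+\cK_i(-m_iz_+)+2\ip{G_i}t-J(t,t),
\]
where
\[
\ip{G_i}t=A(e_i,t)-\ip{R_+t}{\kappa_ie_i+H_{\xi i}}+m_iH_{\xi\xi}(z_+,R_+t).
\]
This gives \eqref{Gi}. As $|\ip{z_+}{e_i}|\le C\vartheta$, we also have $|\cK_i(-m_iz_+)|\le C\Lambda\rho^2(\kappa_i^2+b_i^2)$. Since $f(A)=\mu\bar\psi$ and $q\ge c$, the first inequality in \eqref{gain} follows from \eqref{second}.

For the second, note that for every $l$
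\[
\cG\ge cf_l|G_l|^2/\Lambda,\qquad G_l=(A-h)e_l+O\big(\vartheta(|\kappa_l|+\Lambda)\big).
\]
If $|\kappa_l|=\max_i|\kappa_i|$ exceeds a large multiple of $\Lambda$, then $|G_l|\ge|\kappa_l|/2$, and $q\le Cf_l\kappa_l^2$ by \eqref{M}. Otherwise $|\kappa|\le C\Lambda$. Since $|\xi-\xi^\top|=|H|\le C\vartheta\rho$, we get from \eqref{first} and $J\ge0$ that
\[
h(\xi^\top,\xi^\top)\ge\ip{H_\xi}\xi-C\vartheta\Lambda\rho^2,\qquad
A(\xi^\top,\xi^\top)\le H_{\xi\xi}(\xi,\xi)+C\vartheta\Lambda\rho^2 .
\]
Hence $|G_l|\ge c\delta\Lambda$ for some $l$, and $q\le Cf_l\Lambda^2$ by \eqref{M}.
\end{proof}

\section{A priori estimates}

In this section $\Omega,k,\varphi$ are as in Theorem \ref{main}, and $u$ is a smooth admissible solution of \eqref{P}. We fix a smooth admissible $\ul$ with $\ul_\nu\le\varphi-\varepsilon_0$, where $\varepsilon_0>0$.

\subsection{$C^0$ estimate}

\begin{theorem}\label{C0}
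There are $x_1,x_2\in\Omega$ such that
\[
\psi(x_1,u(x_1))\ge c,\qquad\psi(x_2,u(x_2))\le C,\qquad u(x_1)-C\le u\le u(x_2)+C,
\]
where $c,C>0$ depend only on $n,k,\Omega,\ul$ and $\sup|\varphi|$. In particular, \eqref{psi} implies a bound for $\sup|u|$.
\end{theorem}

\begin{proof}
By the boundary condition, $u-\ul$ attains its minimum at an interior point $x_1$. There $f(\kappa[u])\ge f(\kappa[\ul])$. Likewise $u+(1+\sup|\varphi|)d$ attains its maximum at an interior point $x_2$. There $D^2u\le CI$.
\end{proof}

\subsection{Global gradient estimate}

\begin{theorem}\label{C1}
If $|\psi_x|\le C_0\psi_z$ on $\Sigma$ for some $C_0>0$, then $|Du|\le C$, where $C$ depends only on $n,k,\Omega,C_0$ and $|\varphi|_{C^2}$.
\end{theorem}

\begin{proof}
Let $p=Du-\varphi\nu$, and consider a maximum point of $|p|e^{-\delta d}$, with $\delta>0$ small. Suppose that $|p|\ge\delta^{-2}$ there.

On $\partial\Omega$ the vector $p$ is tangential. Differentiating the boundary condition along $p$ gives $D^2u(p,\nu)=D^2d(p,p)+O(|p|)$. So at a boundary maximum we would have $(\log|p|-\delta d)_\nu\le-c+C\delta<0$, which is impossible.

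At an interior maximum, $p\cdot p_i=\delta|p|^2d_i$. Therefore
\[
|(\log W)_i|\le C\delta+C|(Du)_i|/W^2 .
\]
Put $S=W^{-2}\sum f_i|(Du)_i|^2$. Then $S\ge q$ by \eqref{Dui}. By \eqref{fq} and \eqref{Lg}, every fixed $g(x)$ satisfies
\[
\cL g=\sum f_iD^2g(e_i',e_i')+O(\delta\cT+\sqrt{S\cT}).
\]
Since $k\le n-1$, two of the $f_i$ are at least $c\cT$. Also $|e_i'|^2+|e_j'|^2\ge1$ for $i\neq j$. Hence $\sum f_iD^2d(e_i',e_i')\le-c\cT$. Finally, $p\cdot\cL(Du)\ge0$ by \eqref{LDu}. We conclude that
\begin{align*}
0\ge\cL(\log|p|-\delta d)&=\frac{p\cdot\cL p+\sum f_i|p_i|^2}{|p|^2}-2\delta^2F(\nabla d)-\delta\cL d\\
&\ge\tfrac14S+c\delta\cT-C\delta^2\cT-C\delta\sqrt{S\cT}.
\end{align*}
For small $\delta$ the right side is positive, a contradiction.
\end{proof}

\subsection{Global second derivative estimate}

\begin{theorem}\label{C2}
We have $|D^2u|\le C$ in $\overline\Omega$. The constant depends only on $n$, $k$, $\Omega$, $\ul$, $\varepsilon_0$, $|\varphi|_{C^3}$, $\sup|Du|$, and on $\inf\psi$ and $|\psi|_{C^2}$ over $\overline\Omega\times[\inf u,\sup u]$.
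\end{theorem}

\begin{proof}
Put
\[
w=Du\cdot\nu-\varphi,\qquad M_\nu=1+\sup_\Omega|w|/d,\qquad M_2=1+\sup_\Omega|D^2u|.
\]
The theorem follows by combining Steps 1 and 3 below. Step 2 is the main part of the proof.

\medskip
\noindent\textbf{Step 1.} \emph{For each $\varepsilon>0$ there are $d_\varepsilon,C_\varepsilon>0$ such that}
\begin{equation}\label{step1}
|w|\le\varepsilon\ \text{ in }\{d\le d_\varepsilon\},\qquad M_\nu\le C\varepsilon M_2+C_\varepsilon .
\end{equation}

Near $\partial\Omega$ we have $a:=F(\nabla d)\ge cf_1$. So \eqref{fq}, \eqref{Lg} and \eqref{M} give
\[
\cL d\le-c\cT+C\sqrt{qa},\qquad q\le CM_2^2a .
\]
Let $\phi$ be increasing and concave, let $0\le\delta\le1$, and put $v=\pm w+\delta|Du|^2-\phi(d)$. By \eqref{LG},
\begin{equation}\label{barrier}
\cL v\ge2\delta q+(c\phi'-C)\cT+|\phi''|a-C\sqrt{q\cT}-C\phi'\sqrt{qa}.
\end{equation}

First take $\delta>0$ and $\phi=\frac\delta{C_1}\log(1+d/t^2)$ in $\{d\le t\}$. Then $|\phi''|=C_1\phi'^2/\delta$, and both $\inf\phi'$ and $\phi(t)$ tend to infinity as $t\to0$. For $C_1$ large and then $t$ small, $\cL v>0$ in this layer and $v\le C\delta$ on its boundary. Hence $|w|\le C\delta+\phi(d)$ there, which proves the first assertion.

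For the second we may assume that $M_2$ is large in terms of $\varepsilon$, because $M_\nu\le CM_2$. Take $\delta=0$ and $\phi=2\varepsilon(1-e^{-C_1M_2d})$ in $\{d\le1/M_2\}$. Then $|\phi''|=C_1M_2\phi'$, and
\[
C\sqrt{q\cT}+C\phi'\sqrt{qa}\le CM_2\phi'a+CM_2\cT/\phi' .
\]
Fix $C_1$ large. Since $\phi'\ge c\varepsilon M_2$, \eqref{barrier} gives $\cL v>0$. Also $v\le0$ on the boundary of the layer. Thus $|w|\le C\varepsilon M_2d$ for $d\le1/M_2$. For $d\ge1/M_2$ we use the first assertion and $|w|\le C$.

\medskip
\noindent\textbf{Step 2.} \emph{There is $\alpha\in(0,1)$ such that, for all $x,y\in\overline\Omega$,}
\begin{equation}\label{step2}
u(y)-u(x)-Du(x)\cdot(y-x)\le C\big(M_\nu^\alpha|y-x|^{1+\alpha}+M_\nu|y-x|^2\big).
\end{equation}

\emph{The boundary correction.} Let $\beta=D\varphi-(D\nu)Du$, so that $D^2u\,\nu=Dw+\beta$. For $X=(x,u(x))$, $Y=(y,Y_{n+1})\in\overline\Omega\times\R$ and $\xi=Y-X$, put
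\[
Q=(\xi'\cdot\nu(x))(\xi'\cdot\beta(x)),\qquad \cB=Y_{n+1}-u(x)-Du(x)\cdot\xi'-Q .
\]
Thus $\cB=W\ip\xi N-Q$. The field $U=(\nu,\varphi)$ satisfies $\ip UN=-w/W$, so it is tangent to $\Sigma$ along $\partial\Sigma$. Let $\partial^X$ and $\partial^Y$ denote differentiation along $U$ in one variable, the other being fixed. We claim that
\begin{equation}\label{bdry}
\begin{aligned}
|\partial^X\cB|&\le CM_\nu|\xi'\cdot\nu(x)|&&\text{if }x\in\partial\Omega,\\
|\partial^Y\cB|&\le CM_\nu\,\xi'\cdot\nu(y)&&\text{if }y\in\partial\Omega .
\end{aligned}
\end{equation}
If $x\in\partial\Omega$, then $Dw=w_\nu\nu$ with $|w_\nu|\le M_\nu$, and
\begin{align*}
\partial^X(\cB+Q)&=-\xi'\cdot\beta-w_\nu\,\xi'\cdot\nu,\\
\partial^XQ&=-\xi'\cdot\beta+O(|\xi'\cdot\nu|+M_\nu|\xi'|^2).
\end{align*}
If $y\in\partial\Omega$, then
\begin{align*}
\partial^Y(\cB+Q)&=\varphi(y)-Du(x)\cdot\nu(y)=\xi'\cdot\beta-w(x)+O(|\xi'|^2),\\
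\partial^YQ&=\xi'\cdot\beta+O(\xi'\cdot\nu(y)+|\xi'|^2).
\end{align*}
So \eqref{bdry} follows from \eqref{convex}.

\smallskip
\emph{The test function.} We choose constants in the order
\[
K,\quad \alpha,\quad s_0,\quad \varepsilon_1,\quad A_0,\quad A_1,\quad r_0 .
\]
Here $K,A_0,A_1$ are large and the others are small. Unless stated otherwise, $c$ and $C$ are independent of all of them. Constants $C_*$ may depend on the first five. We write $o(1)$ for quantities that tend to zero with $r_0$, uniformly in $u$, when the first six are fixed.

Choose a smooth nondecreasing function $\tau:(0,\infty)\to[\alpha,1]$ with
\[
\tau=\alpha\ \text{ near }0,\qquad\tau=1\ \text{ for }s\ge1/K,\qquad s\tau'\le\tau^2/K .
\]
We take $s_0$ so small that $\tau=\alpha$ on $(0,2s_0]$. Define $\omega$ by $s\omega'=(1+\tau)\omega$, with $\omega=s^2$ for $s\ge1/K$. Then $\omega\ge s^2$, and $\omega/s$ increases from $0$.

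By Step 1 there is a cutoff $0\le\chi\le1$, equal to $1$ near $\partial\Omega$, such that $|w|\le\varepsilon_1$ in a fixed neighbourhood of its support. We assume $K^2\varepsilon_1\le1$. Identify $\nu$ with $(\nu,0)$, put $V=\chi U$, and define a matrix $B=B(x)$ by
\[
B^{-1}=I-V\otimes\nu-\nu\otimes V+K\,V\otimes V .
\]
Completing the square and computing $B^{-1}\nu$, we find
\begin{equation}\label{B}
\frac cKI\le B\le\Big(1+\frac CK\Big)I,\qquad BU=\frac\nu{K-1}\ \text{ on }\partial\Omega .
\end{equation}
Write $|\xi|_B^2=\ip{B\xi}\xi$ and $V_i=\ip V{e_i}$. Next define the weight $\ell$ by
\[
W\ell=C_1-|Du-\varphi\nu|^2-K^2(\chi w)^2,
\]
with $C_1$ fixed so that $1\le W\ell\le C_1$. By \eqref{Dui},
\[
(\chi w)_i=\kappa_iW\big(V_i+O(\varepsilon_1)\big)+O(C_*).
\]
Hence \eqref{conj} and \eqref{LG} give
\begin{equation}\label{ell}
|\ell_i|\le C|\kappa_i|+C_*,\qquad -q-\frac{L\ell}\ell\ge cq+cK^2\sum f_i\kappa_i^2V_i^2-C_*\cT .
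\end{equation}
On $\partial\Omega$ we have $|(W\ell)_\nu|\le C$, since there $w=0$ and $Du-\varphi\nu$ is tangential. Finally, with $\Phi^0$ from Lemma \ref{weight}, set
\[
\Phi=A_1\Phi^0,\quad r=r_0e^{\Phi(x)},\quad s=\frac{|\xi|_B}r,\quad \cM=W\ell\,r\,\omega(s)\,e^{A_0\xi'\cdot\nu(x)}.
\]
We shall prove that
\begin{equation}\label{claim}
\cB\le\cM\quad\text{for all $X\in\Sigma$ and all $Y$ with $Y_{n+1}\le u(y)$,}
\end{equation}
provided that $r_0M_\nu$ is at most a small constant. Taking $r_0$ to be this constant divided by $M_\nu$, and $Y\in\Sigma$, gives \eqref{step2}.

The quotient $\cB^+/\cM$ tends to zero as $\xi\to0$, and it vanishes when $Y_{n+1}$ is very negative. Its maximum is continuous in $r_0$ and tends to zero with $r_0$. So if \eqref{claim} fails, we can decrease $r_0$ until $\cB-\cM$ has the maximum $0$ at some $X\ne Y$. We work at this pair. We have $\cM\ge\rho^2/(C_*r)$ and $\cB\le C\rho$, so $\rho=o(1)$.

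\smallskip
\emph{Both points are interior.} If $y\in\partial\Omega$, then \eqref{B} gives, for $A_0$ large,
\[
\partial^Y\log\cM=(1+\tau)\frac{\ip{B(x)\xi}{U(y)}}{|\xi|_B^2}+A_0\,\nu(x)\cdot\nu(y)\ge\frac{\xi'\cdot\nu(y)}{C_*\rho^2}+1 .
\]
If $x\in\partial\Omega$, then for $A_1$ large, by Lemma \ref{weight},
\[
\partial^X\log\cM\ge\frac{|\xi'\cdot\nu(x)|}{C_*\rho^2}-\tau\Phi_\nu-C_*\ge\frac{|\xi'\cdot\nu(x)|}{C_*\rho^2}+1 .
\]
When $r_0M_\nu$ is small, \eqref{bdry} shows in either case that $\cB-\cM$ has negative outward derivative. This is impossible at a maximum, so $x,y\in\Omega$.

Put $H=(\cM+Q)/W$, so that $P=(\cB-\cM)/W$. Write $H=\ell\,r\,\omega(s)(1+E)$. Then
\begin{gather*}
|E|+\rho|E_\xi|+\rho^2|E_{\xi\xi}|=o(1),\\
|E_i|+\rho|E_{\xi i}|=o(1)(1+|\kappa_i|),\qquad |LE|=o(1)(\cT+q).
\end{gather*}
In particular $\ip{N-H_\xi}\xi=-(\tau+o(1))H\ne0$. As $Y$ maximizes $P$ over the subgraph, it follows that $Y\in\Sigma$ and $\mu>0$. Thus $X,Y$ is a contact pair.

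\smallskip
\emph{Derivatives of $H$.} Put $\theta_i=\tau\Phi_i-\ell_i/\ell$. Let $\cE_i$ and $\cR_i$ denote scalar or vector errors with
\begin{align*}
|\cE_i|&\le\frac CK(|\kappa_i|+|\theta_i|)+C|\kappa_iV_i|+C_*,\\
|\cR_i|&\le\frac CK(\kappa_i^2+\theta_i^2)+CK\kappa_i^2V_i^2+C_* .
\end{align*}
The product of $\cE_i$ with $\kappa_i$, $\theta_i$ or $\cE_i$ is of type $\cR_i$. So is $s\tau'\Phi_i^2$, by the choice of $\tau$. Differentiating $\log H$ and using \eqref{ell}, we obtain $H_i=-H(\theta_i+\cE_i)$ and
\begin{equation}\label{LH}
\begin{split}
-q-\frac{LH}H\ge{}& cq+cK^2\sum f_i\kappa_i^2V_i^2+\tau L\Phi\\
&-\sum f_i\Big(\theta_i^2-\frac{\ell_i^2}{\ell^2}+\cR_i\Big).
\end{split}
\end{equation}
In each of the two cases below we show that
\begin{equation}\label{goal}
cq+\tau L\Phi\le C_*\cT,\qquad 1/q=o(1).
\end{equation}
By Lemma \ref{weight}, $\tau L\Phi\ge c\alpha A_1\cT-CA_1$. So \eqref{goal} is impossible for $A_1$ large and then $r_0$ small, and \eqref{claim} follows.

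\smallskip
\emph{Case I: $s\le s_0$.} In this case we allow $c,C$ to depend on $K$. Put
\[
\Lambda=H/\rho^2,\qquad b_i=\alpha|\Phi_i|+C_* .
\]
Then $1/\Lambda=o(1)$. Also $\vartheta=H/\rho\le C\omega(s_0)/s_0$, so we may assume $\vartheta\le\alpha$. Apart from the factor $1+E$, the function $H$ is homogeneous of degree $1+\alpha$ in $\xi$. Hence Lemma \ref{small} applies with $\delta=1/2$. Together with \eqref{LH} it gives
\begin{equation}\label{I1}
\cG+\alpha HL\Phi\le CH\big(q+F(b)\big),\qquad Hq\le C\vartheta^2\cG .
\end{equation}
It remains to estimate $HF(b)$.

Let $a=\xi^\top/|\xi^\top|$ and $\eta=m/|m|$. By \eqref{first}, $|m|\le C\vartheta$ and
\[
-\mu\ip m\xi=\ip{H_\xi}{\xi^\top}\ge H/2 .
\]
So $|m|\ge c\vartheta$ and $|\ip a\eta|\ge c$. Thus $\cN:=\Lambda F(\eta)$ is comparable to $F(m)/H$. Moreover, some index $l$ has $|m_l|\ge c\vartheta$ and $|\xi_l|\ge c\rho$. For this index \eqref{first} gives $c\Lambda\le|\kappa_l|\le C\Lambda$. In particular $1/q=o(1)$, by \eqref{fq}.

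From \eqref{first} we also get
\[
Hb_i\le C|m_i|+C\rho|\kappa_i|+C_*H .
\]
If $|\kappa_i|\le\Lambda$, then $f_i\rho^2\kappa_i^2\le Cf_lm_l^2$ by \eqref{M}. If $|\kappa_i|>\Lambda$, then simply $b_i\le|\kappa_i|$. Therefore
\begin{equation}\label{I2}
HF(b)\le C\cN+CHq+C_*H\cT .
\end{equation}

Suppose first that $A\ge-\alpha\Lambda I$. Since $H_{\xi\xi}(\xi,\xi)\le C\alpha H$ and $\vartheta\le\alpha$, both $A(a,a)$ and $J(a,a)$ are at most $C\alpha\Lambda$. Lemma \ref{shear}(a) and the definition of $\cG$ give
\[
\sum f_i\big(A(e_i,a)^2+\ip{G_i}a^2\big)\le C\alpha\Lambda(\cG+\cN).
\]
By homogeneity, $\ip{H_{\xi i}}\xi=(1+\alpha)H_i+o(1)H(|\kappa_i|+b_i)$. Hence \eqref{first} and \eqref{Gi} give
\[
\mu m_i=\ip{G_i}{\xi^\top}-A(e_i,\xi^\top)+O\big(H(|\kappa_i|+\alpha b_i)\big).
\]
Squaring and summing, we find
\[
\cN\le C\alpha(\cG+\cN)+CHq+C\alpha^2HF(b).
\]
For small $\alpha$, this and \eqref{I2} yield
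\begin{equation}\label{I3}
HF(b)\le C\alpha\cG+CHq+C_*H\cT .
\end{equation}

Suppose instead that $A$ has an eigenvalue below $-\alpha\Lambda$. By \eqref{mi} and \eqref{gain},
\[
\cN\le C(q+F(b))/\Lambda\le C\cG+o(1)\cT .
\]
Lemma \ref{shear}(b) gives $\Lambda\cT\le C_*(\cG+\cN+1)$, and so $\Lambda\cT\le C_*\cG$. Then $HF(b)=o(1)\cG$, and \eqref{I3} holds again.

For small $\alpha$, \eqref{I1} and \eqref{I3} give $\frac12\cG+\alpha HL\Phi\le C_*H\cT$ and $Hq\le\cG$. This proves \eqref{goal}, and it fixes $\alpha$ and $s_0$ in terms of $K$.

\smallskip
\emph{Case II: $s>s_0$.} Now $c,C$ are again independent of $K$. Put
\[
\Lambda=(1+\tau)H/|\xi|_B^2,\qquad\vartheta=\Lambda\rho,\qquad\zeta=H_\xi/\Lambda=B\xi+o(1)\rho .
\]
Then $\Lambda\zeta=N-\mu\bar N$, and $\vartheta$ lies between two positive constants depending on $K,\alpha,s_0$. Write $\varsigma$ for errors which, for given $K,\alpha,s_0$, become arbitrarily small when first $\varepsilon_1$ and then $r_0$ are small.

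By the choice of $\chi$, both $\ip NV$ and $\ip{\bar N}V$ are of type $\varsigma$. Hence $\ip\zeta V=\varsigma\rho$, and the definition of $B$ gives
\begin{equation}\label{xi}
\xi=\zeta-\ip\nu\zeta V+\varsigma\rho .
\end{equation}
It follows that $|\xi|_B=(1+\varsigma)|\zeta|$ and $H=\ip\zeta N+\varsigma\rho$. In particular $c\rho\le|\zeta|\le C\rho$ and $c\vartheta\rho\le H\le C\vartheta\rho$, and $\vartheta\le C$ because $H\le\rho$. Using $\mu\bar N=N-\Lambda\zeta$, we get
\begin{equation}\label{geo}
\begin{gathered}
\Lambda|\zeta|^2=(1+\tau+\varsigma)H,\qquad\mu\ip\zeta{\bar N}=-\tau H+\varsigma\rho,\\
\mu^2=1-(1-\tau)\Lambda H+\varsigma .
\end{gathered}
\end{equation}
If $\tau<1$, then $s<1/K$ and $\vartheta\le C/K$. So in all cases
\begin{equation}\label{tau}
(1-\tau)\vartheta\le C/K,\qquad|1-\mu|\le C\vartheta/K .
\end{equation}
Hence $|N-\bar N|\ge c\vartheta$. The gradient bound gives $|N+\bar N|\ge c$, so $|m|=\sin\gamma\ge c\vartheta$.

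By \eqref{B} and the choice of $\tau$, we have $|H_{\xi\xi}|\le C\Lambda$ and
\begin{equation}\label{Hxx}
\begin{gathered}
H_{\xi i}=-\theta_i\Lambda\zeta+\vartheta\cE_i,\\
H_{\xi\xi}\le\Lambda\Big[\Big(1+\frac CK\Big)I-(1-\tau)\frac{\zeta\otimes\zeta}{|\zeta|^2}\Big].
\end{gathered}
\end{equation}
Since $\Lambda\zeta_i=-\mu m_i$, \eqref{first} and \eqref{xi} give
\begin{equation}\label{II1}
\begin{gathered}
\mu m_i(1-\kappa_i/\Lambda)=\theta_iH+\rho\cE_i,\\
|m_i|\le C\rho(|\kappa_i|+|\theta_i|+C_*).
\end{gathered}
\end{equation}
As $|m|\ge c\vartheta$ and $\rho=o(1)$, the last bound and \eqref{fq} show that $1/q=o(1)$.

We now choose the vectors $v_i$ in \eqref{second}. Let $\mathcal I=\{i:|\kappa_i|\le\rho^{-1/2}\}$, and let $\eta=m/|m|$. Put $p_\pm=(1\pm\cos\gamma)/2$. These weights satisfy
\[
\sum_\pm p_\pm=1,\qquad\sum_\pm p_\pm z_\pm=\bar N,\qquad\sum_\pm p_\pm|z_\pm|^2=2 .
\]

For $i\notin\mathcal I$ we have $\Phi_i=o(1)\kappa_i$. So $|\theta_i|\le C|\kappa_i|$ and $\theta_i^2-\ell_i^2/\ell^2=\cR_i$. By \eqref{geo}--\eqref{II1},
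\begin{equation}\label{II2}
\begin{split}
\sum_\pm p_\pm\cK_i(-m_iz_\pm)&\ge2m_i\big[(\kappa_i-\Lambda)m_i-\theta_i\Lambda\ip\zeta{\bar N}\big]-H\cR_i\\
&=-\frac2\mu(1-\tau)\Lambda Hm_i\theta_i-H\cR_i=-H\cR_i .
\end{split}
\end{equation}

For $i\in\mathcal I$ we use the displacement
\[
\pi_i=\theta_i\zeta-\big(m_i+\theta_i\ip\zeta{\bar N}\big)\bar N .
\]
It lies in the plane $\Pi$ spanned by $N$ and $\bar N$, and $e_i+\pi_i\in T_Y\Sigma$. Since $\kappa_i/\Lambda=o(1)$, we get $\pi_i=\theta_i\zeta+\rho\cE_i$ from \eqref{geo}, \eqref{tau} and \eqref{II1}. Also $|\ip{\pi_i}{e_i}|\le|\pi_i||\eta_i|$ and $\eta_i=o(1)$. Thus \eqref{Hxx} gives
\begin{equation}\label{II3}
\cK_i(\pi_i)\ge(2-\tau)\Lambda|\zeta|^2\theta_i^2-H\cR_i\ge2H\theta_i^2-H\cR_i,
\end{equation}
because $(2-\tau)(1+\tau)\ge2$.

These displacements are realized, up to negligible errors, by orthonormal frames. Indeed, the line $\Pi\cap T_Y\Sigma$ is spanned by $R_\pm\eta$. So for $i\in\mathcal I$ there are numbers $t_i^\pm$ with $e_i+\pi_i=R_\pm(e_i+t_i^\pm\eta)$. Let $t_i^\pm=0$ for $i\notin\mathcal I$, put $t^\pm=\sum t_i^\pm e_i$, and define
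\[
v_i^\pm=R_\pm\exp(\Theta_\pm)e_i,\qquad\Theta_\pm v=\ip{t^\pm}v\eta-\ip\eta v\,t^\pm .
\]
As $\Theta_\pm$ is skew, these are orthonormal bases of $T_Y\Sigma$. Up to a constant independent of $r_0$, both $|t_i^\pm|$ and $|\eta_i|$ are at most $\rho(1+|\kappa_i|)$. In particular $|t^\pm|=o(1)$, and
\[
\exp(\Theta_\pm)e_i=e_i+t_i^\pm\eta+o(1)\rho(1+|\kappa_i|).
\]
Hence, with an error $o(1)H(1+\kappa_i^2)$, the number $\cK_i(v_i^\pm-e_i)$ equals $\cK_i(\pi_i)$ for $i\in\mathcal I$, and $\cK_i(-m_iz_\pm)$ for $i\notin\mathcal I$.

By Proposition \ref{basic}, $\sum f_i\bar h(v_i^\pm,v_i^\pm)\ge\bar\psi$. Average \eqref{second} for the two frames with the weights $p_\pm$, and insert \eqref{LH}, \eqref{II2} and \eqref{II3}. The result is
\[
cq+cK^2\sum f_i\kappa_i^2V_i^2+\sum_{i\in\mathcal I}f_i\theta_i^2+\tau L\Phi\le\sum f_i\cR_i .
\]
For $K$ large, the first three terms absorb all of the right side except $C_*\cT$. This fixes $K$, proves \eqref{goal}, and completes Step 2.

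\medskip
\noindent\textbf{Step 3.} \emph{We have $M_2\le CM_\nu$.}

Let $2M$ be the maximum over $\overline\Omega$ of the largest eigenvalue of $D^2u$. By admissibility, $M_2\le1+CM$. Let $K_0,K_1$ be large constants, fixed below, and suppose that $M/M_\nu$ is large in terms of them. For $X,Y\in\Sigma$ with $t=|\xi'|\le1/(4K_1M)$, consider
\[
Z=\cB-\omega_1(t)-K_0d(x)t^2,\qquad\omega_1(t)=\tfrac12Mt^2-\tfrac13K_1M^2t^3 .
\]
By the definition of $M$, the function $Z$ is positive somewhere near the diagonal. By \eqref{step2}, it is negative when $t=1/(4K_1M)$. So it attains a maximum $\sigma>0$ with $0<t<1/(4K_1M)$, and $\sigma\le CMt^2$ there.

Since $\omega_1'\ge Mt/2$, \eqref{convex} and \eqref{bdry} give
\begin{align*}
\partial^XZ&\le(CM_\nu+CK_0-M/2)\,|\xi'\cdot\nu(x)|<0&&\text{if }x\in\partial\Omega,\\
\partial^YZ&\le(CM_\nu-M/2)\,\xi'\cdot\nu(y)<0&&\text{if }y\in\partial\Omega .
\end{align*}
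Hence both points are interior. They form a contact pair for
\[
H=\big(\omega_1(t)+Q+K_0d(x)t^2+\sigma\big)/W,
\]
where $\mu>0$ because $H_\xi$ is horizontal. We have $t\le\rho\le Ct$ and
\[
\ip{H_\xi}\xi-H_{\xi\xi}(\xi,\xi)=K_1M^2t^3/W .
\]
So, for $K_1$ large, Lemma \ref{small} applies with $\Lambda=M$, $b_i=K_0/M$ and $\delta=cK_1M\rho$, and with $C_0$ independent of $K_0,K_1$.

By \eqref{Lg} and \eqref{LG}, $-\cL d\ge c\cT-Cq$ and $|\cL Q|\le C\rho^2(\cT+q)$. Since $K_0\le M$, \eqref{conj} gives
\[
-LH\ge(cK_0-C)\rho^2\cT-CM\rho^2q .
\]
Dividing \eqref{gain} by $\rho^2$, we arrive at
\[
(cK_1^2-C)Mq+\big(cK_0-C-CK_0^2/M\big)\cT\le0 .
\]
This is false when $K_0,K_1$ are large and $M\ge K_0^2$. Hence $M\le CM_\nu$.

\medskip
Steps 1 and 3 give $M_2\le C\varepsilon M_2+C_\varepsilon$. Taking $\varepsilon$ small proves the theorem.
\end{proof}

\section{Existence}

Condition \eqref{S} is necessary in both theorems, since one can take $\ul=u$. If $\varphi>0$, it holds with $\ul=-\varepsilon d$ for small $\varepsilon>0$.

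Now assume \eqref{S}. After adding a small multiple of $d$ and approximating in $C^2$, we may suppose that $\ul$ is smooth and $\ul_\nu\le\varphi$. Fix $\varepsilon_0>0$ such that $\ul+\varepsilon_0d$ is admissible. This last function serves as the comparison function of Section 3.

\begin{proof}[Proof of Theorem \ref{grav}]
For $0\le t\le1$, consider \eqref{P} with the data
\[
\psi_t(x,z)=t\psi(x,z)+(1-t)f(\kappa[\ul])\,e^{z-\ul(x)},\qquad\varphi_t=t\varphi+(1-t)\ul_\nu .
\]
These satisfy \eqref{psi} uniformly in $t$, and $(\ul+\varepsilon_0d)_\nu\le\varphi_t-\varepsilon_0$. For $t=0$, the function $\ul$ is a solution. Since $\partial_z\psi_t>0$, the linearized Neumann problem is invertible. So the set of $t$ for which an admissible solution exists is open.

Theorems \ref{C0}, \ref{C1} and \ref{C2} give a uniform $C^2$ bound. The curvatures therefore stay in a compact subset of $\Gamma_k$, where the equation is uniformly elliptic. It is also concave in $D^2u$. The global H\"older estimate for second derivatives of Lieberman--Trudinger \cite{LT}, for concave uniformly elliptic equations with oblique boundary conditions, bounds $u$ in $C^{2,\alpha'}(\overline\Omega)$ for some $\alpha'>0$. Schauder theory then bounds all higher derivatives. So the set of such $t$ is closed, and it contains $t=1$.

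Let $u_1,u_2$ be two solutions, and suppose that $u_1-u_2$ has a positive maximum. At any maximum point $Du_1=Du_2$, also if the point lies on $\partial\Omega$. Near such a point we can therefore linearize within the admissible set, and $u_1-u_2$ is a strict subsolution of a linear elliptic equation without zeroth order term. This contradicts the maximum principle or Hopf's lemma. Hence the solution is unique.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use an approximation of the kind in \cite{LTU,MWW,CCX}. For $0<\varepsilon<1$, let $u^\varepsilon$ be the solution of \eqref{P} with $\psi=e^{\varepsilon z}$. By Theorems \ref{C0} and \ref{C1}, $|\varepsilon u^\varepsilon|$ and $|Du^\varepsilon|$ are bounded independently of $\varepsilon$. By Theorem \ref{C2}, so is $|D^2u^\varepsilon|$, and as above so are all higher derivatives.

Fix $x_0\in\Omega$. Along a sequence $\varepsilon\to0$, the functions $u^\varepsilon-u^\varepsilon(x_0)$ converge smoothly to an admissible function $u$, and $e^{k\varepsilon u^\varepsilon}$ converges to a constant $\lambda>0$. This pair solves \eqref{const}.

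Let $(\lambda_1,u_1)$ and $(\lambda_2,u_2)$ be two solutions, with $\lambda_1\ge\lambda_2$. Near each of its maximum points, $u_1-u_2$ is a subsolution of a linear elliptic equation, as before. By the strong maximum principle and Hopf's lemma, the set of maximum points is open in $\overline\Omega$. Hence $u_1-u_2$ is constant and $\lambda_1=\lambda_2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} B. Andrews, \emph{Noncollapsing in mean-convex mean curvature flow}, Geom. Topol. 16 (2012).

\bibitem{ALM} B. Andrews, M. Langford, J. McCoy, \emph{Non-collapsing in fully non-linear curvature flows}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 30 (2013).

\bibitem{B} S. Brendle, \emph{A sharp bound for the inscribed radius under mean curvature flow}, Invent. Math. 202 (2015).

\bibitem{CNS} L. Caffarelli, L. Nirenberg, J. Spruck, \emph{Nonlinear second-order elliptic equations V. The Dirichlet problem for Weingarten hypersurfaces}, Comm. Pure Appl. Math. 41 (1988).

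\bibitem{CCX} C. Chen, L. Chen, N. Xiang, \emph{The classical Neumann problem for a class of mixed Hessian equations}, arXiv preprint, 2020.

\bibitem{CZ} C. Chen, D. Zhang, \emph{The Neumann problem of Hessian quotient equations}, Bull. Math. Sci. 11 (2021).

\bibitem{DM} B. Deng, X.-N. Ma, \emph{Gradient estimates for the solutions of higher order curvature equations with prescribed contact angle}, Math. Eng. 5 (2023).

\bibitem{G} B. Guan, \emph{Second-order estimates and regularity for fully nonlinear elliptic equations on Riemannian manifolds}, Duke Math. J. 163 (2014).

\bibitem{IL} H. Ishii, P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990).

\bibitem{I} N. M. Ivochkina, \emph{Solution of the Dirichlet problem for curvature equations of order $m$}, Math. USSR-Sb. 67 (1990).

\bibitem{JT} F. Jiang, N. S. Trudinger, \emph{Oblique boundary value problems for augmented Hessian equations I}, Bull. Math. Sci. 8 (2018).

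\bibitem{LT} G. M. Lieberman, N. S. Trudinger, \emph{Nonlinear oblique boundary value problems for nonlinear elliptic equations}, Trans. Amer. Math. Soc. 295 (1986).

\bibitem{LinT} M. Lin, N. S. Trudinger, \emph{On some inequalities for elementary symmetric functions}, Bull. Austral. Math. Soc. 50 (1994).

\bibitem{LTU} P.-L. Lions, N. S. Trudinger, J. Urbas, \emph{The Neumann problem for equations of Monge--Amp\`ere type}, Comm. Pure Appl. Math. 39 (1986).

\bibitem{Ly} Y. Lyu, \emph{On the Neumann problem for the $k$-Hessian equation in uniformly convex domains}, arXiv:2612.06290.

\bibitem{MQ} X.-N. Ma, G. Qiu, \emph{The Neumann problem for Hessian equations}, Comm. Math. Phys. 366 (2019).

\bibitem{MWW} X.-N. Ma, P.-H. Wang, W. Wei, \emph{Constant mean curvature surfaces and mean curvature flow with non-zero Neumann boundary conditions on strictly convex domains}, J. Funct. Anal. 274 (2018).

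\bibitem{MX} X.-N. Ma, J. Xu, \emph{Gradient estimates of mean curvature equations with Neumann boundary value problems}, Adv. Math. 290 (2016).

\bibitem{QX} G. Qiu, C. Xia, \emph{Classical Neumann problems for Hessian equations and Alexandrov--Fenchel's inequalities}, Int. Math. Res. Not. (2019).

\bibitem{T} N. S. Trudinger, \emph{On degenerate fully nonlinear elliptic equations in balls}, Bull. Austral. Math. Soc. 35 (1987).

\bibitem{U} J. Urbas, \emph{Nonlinear oblique boundary value problems for two-dimensional curvature equations}, Adv. Differential Equations 1 (1996).

\bibitem{W} X.-J. Wang, \emph{The $k$-Hessian equation}, in Geometric Analysis and PDEs, Lecture Notes in Math. 1977, Springer, 2009.

\bibitem{Z} J. Zhou, \emph{A comparison Pogorelov estimate for graphical $\sigma_k$-curvature equations}, arXiv:2610.03062.

\end{thebibliography}

\end{document}
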